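\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\af}{{\mathbb A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sM{{\mathcal M}}
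\newcommand\sN{{\mathcal N}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sT{{\mathcal T}}

\title[The dimension of instanton moduli on the flag variety]{The dimension of the moduli space of instanton bundles on the flag variety $F(0,1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flag variety, instanton bundles, moduli spaces, multiple lines, Frobenius morphism}
\subjclass[2010]{14J60; 14D20}

\begin{document}

\begin{abstract}
Malaspina, Marchesi and Pons-Llopis proved that the moduli space $MI^s_F(k)$ of stable instanton bundles of charge $k$ on the flag variety $F=F(0,1,2)$ has a component of the expected dimension $8k-3$. We determine the true order of growth of its dimension: for every $k$ it lies between two constant multiples of $k^{3/2}$. Moreover, every order of magnitude between $k$ and $k^{3/2}$ is attained by the dimension of some irreducible component. In particular, the number of components tends to infinity with the charge.
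\end{abstract}

\maketitle

\section*{Introduction}

Instanton bundles entered algebraic geometry through the Atiyah--Ward correspondence \cite{AW}, which turns self-dual connections on the four-sphere into holomorphic bundles on its twistor space $\pp^3$. By a theorem of Hitchin \cite{Hit} there is just one other compact K\"ahler twistor space, the variety $F:=F(0,1,2)$ of point--line flags in $\pp^2$. The corresponding bundles on $F$ were first described by Buchdahl \cite{Bu} and Donaldson \cite{Don}.

Their algebraic theory is due to Malaspina, Marchesi and Pons-Llopis \cite{MMP}. An \emph{instanton bundle of charge} $k\geq1$, or \emph{$k$-instanton}, is a $\mu$-semistable rank two bundle $\sE$ on $F$ with
$$
c_1(\sE)=0,\qquad c_2(\sE)=kh_1h_2,\qquad H^0(\sE)=H^1(\sE(-1,-1))=0.
$$
The $\mu$-stable ones form an open subscheme $MI^s_F(k)$ of the Maruyama moduli space. The main theorem of \cite{MMP} says that $MI^s_F(k)$ has a generically smooth irreducible component of dimension $8k-3$, the number predicted by Riemann--Roch. Later, Antonelli and the same authors \cite{AMMP} described the loci of 't Hooft bundles, whose dimensions are also linear in $k$. These results do not say how large the whole moduli space is, and the count of parameters in the monads of \cite{Bu,MMP} gives only a quadratic upper bound. Our main result gives the exact order of growth.

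\begin{theoremint}\label{main}
For every $k\geq 1$,
$$
10^{-6}\,k^{3/2}\;\leq\;\dim MI^s_F(k)\;\leq\;84\,k^{3/2}.
$$
The upper bound also holds for the Zariski tangent space at every point.
\end{theoremint}

Up to a bounded factor, the dimensions of the components fill the whole range between $8k-3$ and this bound.

\begin{theoremint}\label{spectrum}
For every real number $d$ with $k\leq d\leq 10^{-6}k^{3/2}$, the space $MI^s_F(k)$ has an irreducible component $X$ with $d\leq\dim X<10^6d$. In particular, it has at least $\lfloor\frac1{12}\log_{10}k\rfloor$ components of pairwise different dimensions.
\end{theoremint}

The constants have not been optimized, and for small charge the lower bound adds nothing to \cite{MMP}. We do not determine the order of growth of the number of components.

The upper bound comes from the Kawamata--Viehweg vanishing theorem, applied on the surface where two sections of a twist of $\sE$ become dependent. The lower bound has two ingredients. The first is a construction for special charges (see Theorem \ref{largefamily}).

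\begin{theoremint}
For every prime $p\geq5$, the space $MI^s_F(7p^2)$ has a component of dimension at least $p^3/18$.
\end{theoremint}

These bundles correspond to Gorenstein multiple structures on a line. We start from an explicit instanton of charge $7$ and raise the coordinates to the $p$-th power. This operation is not an endomorphism of $F$, but modulo $p$ it becomes the Frobenius morphism, which preserves the instanton condition by a theorem of Andersen \cite{An} and Haboush \cite{Hab}. The initial bundle is modelled on Atiyah's description of hyperbolic monopoles by spectral curves (cf. \cite{At}, \cite{MNS}). We deform it by adding lower order terms to an inverse system, in the spirit of Iarrobino's work on punctual Hilbert schemes \cite{Ia}.

The second ingredient carries large families to all higher charges (see Theorem \ref{raising}).

\begin{theoremint}
If $k'\geq 11k+2$, then $\dim MI^s_F(k')\geq\dim MI^s_F(k)$.
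\end{theoremint}

Here we make an elementary transformation along rational curves and deform the result to a bundle, as in \cite{Fa}, \cite{JMT} and \cite{MMP}. In those papers the deformation exists because the obstruction space vanishes. Our obstruction spaces are large, so we place the curves on one hyperplane section and write the deformation down.

The paper is organized as follows. Section 1 collects the facts we need about $F$ and its instantons. Section 2 proves the upper bound. In Section 3 we attach bundles to multiple lines, and in Section 4 we use them to build the large families. Section 5 explains how to raise the charge, and Section 6 contains the proofs of Theorems \ref{main} and \ref{spectrum}.

\section{Preliminaries}

We work over $\cc$, except for a reduction modulo $p$ in Section 4. Stability always means $\mu$-stability. For moduli of sheaves we refer to \cite{HL}. Results of \cite{MMP} are quoted with the numbering of the arXiv version.

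We realize $F\subset\pp^2\times\pp^2$ by the equation
$$
x_0y_0+x_1y_1+x_2y_2=0 .
$$
Let $h_1,h_2$ be the hyperplane classes of the two factors. Put $h=h_1+h_2$ and $\sO_F(a,b)=\sO_F(ah_1+bh_2)$. Then $h$ embeds $F$ in $\pp^7$, we have $\omega_F=\sO_F(-2h)$ and $h_1h_2=h_1^2+h_2^2$, and $\sO_F(a,b)$ has slope $3(a+b)$. For $a\leq b$, the bundles $\sO_F(a,b)$ and $\sO_F(b,a)$ have nonzero $H^i$ exactly in the following cases \cite[Proposition 1.4]{MMP}:
\begin{itemize}
\item $i=0$ and $a\geq0$;
\item $i=1$, $a\leq-2$ and $a+b\geq-1$;
\item $i=2$, $b\geq0$ and $a+b\leq-3$;
\item $i=3$ and $b\leq-2$.
\end{itemize}
The dimension of this group is $\frac12|(a+1)(b+1)(a+b+2)|$.

The smooth conics in $F$ form an irreducible family of dimension $4$. They have class $h_1h_2$ and normal bundle $\sO_{\pp^1}(1)^{\oplus2}$. A $k$-instanton $\sE$ is trivial on the general conic \cite[Lemma 1.5 and Proposition 2.3]{MMP}. Riemann--Roch gives
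\begin{equation}\label{RR}
\chi(\sE(nh))=2(n+1)\big((n+1)^2-k\big),\qquad \chi(\sE,\sE)=4-8k .
\end{equation}
A stable torsion-free sheaf $\sF$ is simple and has $\Ext^3(\sF,\sF)=0$, by Serre duality. So if $\sF$ has the Chern character of a $k$-instanton, then
\begin{equation}\label{tangent}
\ext^1(\sF,\sF)=8k-3+\ext^2(\sF,\sF).
\end{equation}
This is the dimension of the Zariski tangent space to the moduli space at $\sF$.

A smooth hyperplane section $S$ of $F$ is the blow-up of $\pp^2$ at three points, and $h|_S=-K_S=3l-e_1-e_2-e_3$ in the usual notation. It carries three pencils of conics $|l-e_i|$, whose classes add up to $h|_S$.

\begin{lemma}\label{basic}
Let $\sE$ be a $k$-instanton and $S$ a general hyperplane section.
\begin{enumerate}
\item[i)] $\sE$ is trivial on all but finitely many smooth conics of $S$.
\item[ii)] $H^1(\sE(nh))=0$ for $n\leq-1$, and $H^2(\sE(nh))=0$ for $n\geq-1$.
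\item[iii)] $H^0(\sE|_D(nh))=0$ for all $n\leq0$, all $d\geq1$ and all $D\in|dh|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smooth conics on which $\sE$ is not trivial depend on at most three parameters, and each lies in a $\pp^4$ of hyperplanes. The hyperplanes form a $\pp^7$, so i) follows. Hence $H^0(\sE|_S(nh))=0$ for $n\leq-1$, and in this range $H^1(\sE((n-1)h))$ injects into $H^1(\sE(nh))$. This gives the first half of ii), and the second half is its Serre dual. Finally, iii) follows from $H^0(\sE(nh))=H^1(\sE((n-d)h))=0$.
\end{proof}

We use two further results from the literature.

\begin{theorem}[Kawamata--Viehweg; see {\cite[Theorem 9.1.18]{La}}]\label{KV}
Let $M$ be a line bundle on a smooth complex projective variety $X$. Suppose that $M$ is numerically equivalent to $P+\Delta$, where $P$ is a nef and big $\mathbb Q$-divisor and $\Delta$ has simple normal crossing support and coefficients in $[0,1)$. Then $H^i(\omega_X\otimes M)=0$ for $i>0$.
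\end{theorem}

\begin{theorem}[\cite{An}, \cite{Hab}]\label{AH}
Let $K$ be an algebraically closed field of characteristic $p>0$, and let $\Fr\colon F_K\to F_K$ be the $K$-morphism raising all coordinates to the $p$-th power. Then $\Fr_*\sO(-h)\cong\sO(-h)^{\oplus p^3}$.
\end{theorem}

In those papers the statement is that $\Fr_*\sO((p-1)h)$ is the trivial bundle whose fibre is the Steinberg module. The form above follows from the projection formula.

\section{The tangent space to the moduli space}

In this section $\sE$ is a $k$-instanton and $\sH:=\sE\otimes\sE\cong\mathcal{E}nd(\sE)$. We prove the following.

\begin{theorem}\label{upper}
Every $k$-instanton satisfies
$$
\ext^2(\sE,\sE)\leq 8k\big(6\lfloor\sqrt{2k}\rfloor+1\big)\leq 76\,k^{3/2}.
$$
\end{theorem}

We will show that $H^2(\sH(nh))$ vanishes for some $n$ of order $\sqrt k$, and that lowering $n$ by one adds at most $8k$ to its dimension.

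\begin{lemma}\label{onS}
For a general hyperplane section $S$ and all $n\geq0$ we have $h^1(\sH|_S(nh))\leq 8k$.
\end{lemma}

\begin{proof}
Let $C_i$ be a general member of $|l-e_i|$. The bundles $\sH|_S(-C_1)$ and $\sH|_S(-h)$ restrict to sums of negative line bundles on the moving curve $C_2$, so they have no sections. Therefore $h^0(\sH|_S)\leq h^0(\sH|_{C_1})=4$, and $h^2(\sH|_S)=0$ by duality. Since $\chi(\sH|_S)=4-8k$, we obtain $h^1(\sH|_S)\leq8k$.

If $B$ is a nef divisor on $S$, then $H^1(\sH|_{C_i}(B+C_i))=0$, and so $h^1(\sH|_S(B+C_i))\leq h^1(\sH|_S(B))$. We conclude by adding the conics of $nh=n(C_1+C_2+C_3)$ one at a time.
\end{proof}

\begin{lemma}\label{twosections}
For $q=\lfloor\sqrt{2k}\rfloor$ there is an injective map $\sO_F(-qh)^{\oplus2}\to\sE$.
\end{lemma}

\begin{proof}
Since $(q+1)^2>2k$, Lemma \ref{basic} and (\ref{RR}) give $h^0(\sE(qh))>(q+1)^3$. Suppose that the sections of $\sE(qh)$ generate a subsheaf of rank one. Its saturation is a line bundle $\sO_F(a,b)$ with $a,b\geq0$, and $a+b\leq2q$ by semistability. Such a bundle has at most $(q+1)^3$ independent sections, a contradiction.
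\end{proof}

\begin{lemma}\label{higgs}
Let $D\in|dh|$ be any divisor, $d\geq1$. Then $H^0(\sH|_D(-nh))=0$ for $n\geq2d+3$.
\end{lemma}

\begin{proof}
The sheaf $\sO_D$ has a filtration with quotients $\sO_{D_0}(-D')$, where $D_0$ is an integral component of $D$ and $D'\geq0$ is a divisor on $F$. Each $\sO_F(D')$ is globally generated, so $\sO_{D_0}(-D')$ embeds in $\sO_{D_0}$. It is therefore enough to exclude a nonzero map $\phi\colon\sE|_{D_0}\to\sE|_{D_0}(-nh)$.

The trace and determinant of $\phi$ are sections of negative line bundles, so $\phi$ is nilpotent. Let $\nu\colon X\to D_0$ be a resolution, let $H=\nu^*h$, and let $M\subset\nu^*\sE$ be the kernel of $\nu^*\phi$. Then $M$ is a line bundle and $\nu^*\phi$ induces a nonzero map $\nu^*\sE/M\to M(-nH)$. Thus $M^2\cong\sO_X(nH+B)$ with $B\geq0$. After blowing up and pulling back $M$, we may assume that $B$ has simple normal crossing support. Put $M'=M(-\lfloor B/2\rfloor)$, which is again a subsheaf of $\nu^*\sE$.

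The bundle $M'(-jH)$ is numerically equivalent to $(\frac n2-j)H+\{B/2\}$. By Theorem \ref{KV},
$$
h^0(\omega_X\otimes M'(-jH))=\chi(\omega_X\otimes M'(-jH))\qquad\text{for } j=d-1,\ d,\ d+1 .
$$
The right-hand side is a polynomial of degree two in $j$, so it is nonzero for one of these three values. For that value, $\sE(-jh)\otimes\nu_*\omega_X$ has a nonzero section. But
$$
\nu_*\omega_X\subset\omega_{D_0}\subset\omega_D=\sO_D((d-2)h).
$$
Hence $H^0(\sE|_D((d-2-j)h))\neq0$, which contradicts Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $f\in H^0(\sO_F(2qh))$ be the determinant of the map in Lemma \ref{twosections}, and let $D$ be its divisor. By Cramer's rule, $f\colon\sE(-2qh)\to\sE$ factors through $\sO_F(-qh)^{\oplus2}$. Take $n=4q+3$. The map
$$
f\colon H^1(\sH(-(n+2q)h))\longrightarrow H^1(\sH(-nh))
$$
factors through $H^1(\sE(-(n+q)h))^{\oplus2}=0$, and it is injective by Lemma \ref{higgs}. So $H^1(\sH(-(6q+3)h))=0$, and dually $H^2(\sH((6q+1)h))=0$. Restriction to a general hyperplane section $S$ and Lemma \ref{onS} now give
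$$
h^2(\sH)\leq\sum_{i=1}^{6q+1}h^1(\sH|_S(ih))\leq 8k(6q+1).
$$
The last inequality of the statement holds because $48\sqrt2+8<76$.
\end{proof}

\section{Bundles associated to multiple lines}

The open set $U=\{y_0\neq0\}\subset F$ is isomorphic to $\pp^1\times\af^2$, with coordinates $x=(x_1:x_2)$ and $t_i=y_i/y_0$. On it $x_0=-x_1t_1-x_2t_2$. Setting $y_0=1$ identifies $\sO_F(a,b)|_U$ with the pull-back of $\sO_{\pp^1}(a)$. The line $L=\{y_1=y_2=0\}=\pp^1\times\{0\}$ has class $h_2^2$.

We describe multiple structures on $L$ by Macaulay's inverse systems (see \cite{IK}). Let $R=\cc[t_1,t_2]$, $\fm=(t_1,t_2)$ and
$$
V:=H^2_{\fm}(R)=\bigoplus_{j\geq0}V_j,\qquad V_j=\big\langle\, t_1^{-i-1}t_2^{\,i-j-1}\ :\ 0\leq i\leq j\,\big\rangle .
$$
In $V$, a monomial with a non-negative exponent is zero. We put $V_j=0$ for $j<0$. We have $R_iV_j\subset V_{j-i}$, and the pairing $R_j\times V_j\to V_0\cong\cc$ is perfect. In particular a nonzero $g\in R_i$ maps $V_j$ onto $V_{j-i}$. For $0\neq v\in V$ the algebra $R/\Ann(v)$ is Gorenstein. Since the codimension is two, $\Ann(v)$ is a complete intersection. If $v\in V_j$, the degrees of its two generators add up to $j+2$. These facts hold over any field. We write $V_j(a)$ and $R_j(a)$ for the bundles $V_j\otimes\sO_{\pp^1}(a)$ and $R_j\otimes\sO_{\pp^1}(a)$.

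Fix $m\geq1$ and put
$$
\sL=\sL_m:=\sO_F(m,-4m),\qquad \sM=\sM_m:=\sL^{-1}(-h)=\sO_F(-m-1,4m-1).
$$
The only nonzero cohomology groups of $\sL^2$ and $\sM$ have dimensions
\begin{equation}\label{dims}
h^2(\sL^2)=(2m+1)(8m-1)(3m-1),\qquad h^1(\sM)=6m^3 .
\end{equation}
The only nonzero local cohomology sheaf of $\sL^2$ along $L$ is the second one, which equals $V\otimes\sO_{\pp^1}(2m)$. Thus $H^2_L(F,\sL^2)=V\otimes H^0(\sO_{\pp^1}(2m))$.

\begin{definition}
An element $\varphi\in H^2_L(F,\sL^2)$ is \emph{admissible} if $\dim R\varphi(x)=15m^2$ for all $x\in\pp^1$, and the image of $\varphi$ in $H^2(F,\sL^2)$ is zero.
\end{definition}

\begin{proposition}\label{serre}
Let $\varphi$ be admissible, and let $Z\subset F$ be the subscheme defined by its annihilator. Then $\varphi$ determines a vector bundle $\sE_\varphi$ with $c_1=0$ and $c_2=7m^2h_1h_2$, fitting into
\begin{equation}\label{ext}
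0\longrightarrow\sL\longrightarrow\sE_\varphi\longrightarrow\sI_Z\otimes\sL^{-1}\longrightarrow0 .
\end{equation}
The isomorphism class of $\sE_\varphi$ determines $\varphi$ up to a scalar. A family of admissible elements over a reduced affine base $T$ gives a vector bundle on $T\times F$.
\end{proposition}

\begin{proof}
For large $j$, the sheaf $\sO_Z\cong\sO_U\varphi$ is the image of a map $R_{\leq j}\otimes\sO_{\pp^1}\to V_{\leq j}\otimes\sO_{\pp^1}(2m)$ of constant rank. So it is a subbundle of rank $15m^2$. In particular $Z$ is finite and flat over $\pp^1$, hence Cohen--Macaulay. The sheaf $\mathcal{E}xt^2(\sO_Z,\sL^2)$ is the subsheaf of $V\otimes\sO_{\pp^1}(2m)$ killed by $\sI_Z$, namely $\mathcal{H}om_{\pp^1}(\sO_Z,\sO_{\pp^1}(2m))$. It contains the subbundle $\sO_U\varphi$ and has the same rank, so it is generated by $\varphi$.

Consider the exact sequence
$$
0=H^1(\sL^2)\to\Ext^1(\sI_Z,\sL^2)\to\Ext^2(\sO_Z,\sL^2)\to H^2(\sL^2).
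$$
Its third term is $H^0(\mathcal{E}xt^2(\sO_Z,\sL^2))\subset H^2_L(F,\sL^2)$. So $\varphi$ comes from a unique extension (\ref{ext}). The middle term is locally free because $\varphi$ generates $\mathcal{E}xt^2(\sO_Z,\sL^2)$; this is the Serre construction \cite[Section 1]{Har}. The same argument applies on $T\times F$, since a map of constant rank on a reduced scheme has locally free cokernel. We have
$$
c_2(\sE_\varphi)=15m^2h_2^2-m^2(h_1-4h_2)^2=7m^2h_1h_2 .
$$
Finally $H^0(\sL^{-2})=0$, so $\Hom(\sL,\sE_\varphi)=\cc$. Hence $\sE_\varphi$ determines $Z$ and, up to a scalar, the class of (\ref{ext}).
\end{proof}

\begin{proposition}\label{criterion}
If the restriction $\rho\colon H^1(F,\sM)\to H^1(Z,\sM|_Z)$ is bijective, then $H^1(\sE_\varphi(-h))=0$.
\end{proposition}

\begin{proof}
We have $\sL(-h)=\sM^{-1}\otimes\omega_F$, so $H^1(\sL(-h))=0$. Since $H^0(\sM)=0$ and $\rho$ is injective, $H^1(\sI_Z\otimes\sM)=H^0(\sM|_Z)$. By (\ref{ext}), $H^1(\sE_\varphi(-h))$ is thus the kernel of the Yoneda product with $\varphi$, which factors as
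$$
H^0(\sM|_Z)\longrightarrow\Ext^2(\sO_Z,\sM^{-1}\otimes\omega_F)\longrightarrow H^2(\sM^{-1}\otimes\omega_F).
$$
The first map is bijective because $\varphi$ trivializes $\mathcal{E}xt^2(\sO_Z,\sL^2)$. The second map is Serre dual to $\rho$.
\end{proof}

\section{Construction of large families of instantons}

This section is devoted to the following result.

\begin{theorem}\label{largefamily}
For every prime $p\geq5$, the space $MI^s_F(7p^2)$ has an irreducible component of dimension at least $p^3/18$.
\end{theorem}

We first write down a multiple line for $m=1$. Then we pull it back to obtain an instanton of charge $7p^2$, and finally we deform this instanton.

\subsection{The base case}
Let $\alpha\in\cc$ be a root of
$$
\delta:=\alpha^4-14\alpha^2-5,
$$
and let $A=\zz[\alpha,1/6]$. We write forms in $x$ as polynomials in $s=x_1/x_2$. We write an element of $V_j$ as the list $(v_0,\dots,v_j)$ of its coordinates in the basis above, and $\sum g_it_1^it_2^{n-i}\in R_n$ as $(g_0,\dots,g_n)$. The $l$-th coordinate of $gv$ is then $\sum_ig_iv_{i+l}$.

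Put $P=\alpha+s^3$ and $Q=1+\alpha s^3$. Define sections $\psi$ of $R_3(3)$, $\xi$ of $V_6(2)$ and $\eta$ of $V_7(1)$ by
\begin{align*}
\psi&=(P,\ 3s^2,\ 3s,\ Q),\\
\xi&=\big(\alpha(13-\alpha^2)s,\ -3\alpha s^2,\ 3,\ (\alpha^2-4)s,\ 3s^2,\ -3\alpha,\ \alpha(13-\alpha^2)s\big),\\
\eta&=(5,\ \alpha^2s,\ 0,\ -2\alpha,\ 2\alpha s,\ 0,\ -\alpha^2,\ -5s).
\end{align*}
The section $\xi$ will define the bundle, and $\eta$ will be responsible for its extra deformations.

\begin{lemma}\label{example}
Let $A\to K$ be a homomorphism to an algebraically closed field. The following hold over $K$.
\begin{enumerate}
\item[i)] $\psi\xi=0$ and $\psi^2\eta=0$.
\item[ii)] The coordinates of $\psi$ form a basis of $H^0(\sO_{\pp^1}(3))$.
\item[iii)] For every $x\in\pp^1$, the ideal $\Ann\xi(x)$ is generated by $\psi(x)$ and a form of degree $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$
\psi^2=(P^2,\ 6s^2P,\ 9s^4+6sP,\ 2PQ+18s^3,\ 9s^2+6s^2Q,\ 6sQ,\ Q^2).
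$$
Expanding with $\alpha$ as an indeterminate gives
$$
\psi\xi=(-\delta s,\ 0,\ 0,\ -\delta s^4),\qquad \psi^2\eta=(-\delta s^6,\ \delta s),
$$
which proves i). The determinant of the four cubics in ii) is $\pm9(\alpha^2-1)$. It is a unit of $A$, because $(\alpha^2-1)(\alpha^2-13)=18$. In particular $\psi(x)\neq0$ for all $x$.

The map $\xi\colon R_3\to V_3$ has the symmetric matrix $(\xi_{i+j})_{0\leq i,j\leq3}$, which kills the vector $\psi$. Its adjugate is therefore $\kappa\,(\psi_i\psi_j)$ for a rational function $\kappa$ on $\pp^1$. The entries of the adjugate are forms of degree $6$ and $\psi$ has no zeros, so $\kappa$ is constant. The upper left $3\times3$ minor at $s=0$ shows that $\kappa=-27$. So the matrix has rank $3$ at every $x$, and the cubics in $\Ann\xi(x)$ are the multiples of $\psi(x)$. This ideal then contains no nonzero form of lower degree. The degrees of its two generators add up to $8$, which gives iii).
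\end{proof}

By iii), the maps $\xi\colon R_j\otimes\sO\to V_{6-j}(2)$ have constant rank on the reduced scheme $\pp^1_A$. So the annihilator of $\xi$ defines a subscheme $Z_1\subset U_A$, finite and flat of degree $15$ over $\pp^1_A$, whose formation commutes with base change.

\begin{lemma}\label{basecase}
Over every field $K$ as in Lemma \ref{example},
\begin{equation}\label{splitting}
\sO_{Z_1}\cong\sO_{\pp^1}^{\oplus6}\oplus\sO_{\pp^1}(1)^{\oplus3}\oplus\sO_{\pp^1}(2)^{\oplus6}
\end{equation}
as a sheaf on $\pp^1$, and $H^2(\sI_{Z_1}\otimes\sM_1)=0$.
\end{lemma}

\begin{proof}
The piece of degree $j$ of $\sO_{Z_1}$ is $R_j\otimes\sO$ for $j\leq2$ and $V_{6-j}(2)$ for $j\geq4$. For $j=3$ it is the cokernel of $\psi\colon\sO(-3)\to\sO^{\oplus4}$, which is $\sO(1)^{\oplus3}$ by Lemma \ref{example} ii). This proves (\ref{splitting}), and it identifies $H^1(\sM_1|_{Z_1})=H^1(\sO_{Z_1}(-2))$ with $R/\fm^3$.

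The second projection $F\to\pp^2$ is a $\pp^1$-bundle with relative canonical bundle $\sO_F(-2,1)$. Hence $\sM_1=\sO_F(-2,3)$ has $H^1(\sM_1)=H^0(\sO_{\pp^2}(2))$ and $H^2(\sM_1)=0$. The restriction $\rho$ becomes the natural map $H^0(\sO_{\pp^2}(2))\to R/\fm^3$, which is bijective. Its cokernel is $H^2(\sI_{Z_1}\otimes\sM_1)$.
\end{proof}

\subsection{The Frobenius step}
Let $\pi_m\colon U\to U$ be the finite flat map given by $x_i\mapsto x_i^m$ and $t_i\mapsto t_i^m$ for $i=1,2$. We denote the effect of this substitution by a superscript $(m)$. Then
\begin{equation}\label{decomp}
R=\bigoplus_{0\leq i,j<m}t_1^it_2^j\,R^{(m)},\qquad V=\bigoplus_{0\leq i,j<m}t_1^it_2^j\,V^{(m)}.
\end{equation}
Put
$$
r=8m-2,\qquad \Xi=\xi^{(m)}\in H^0(V_r(2m)),\qquad \Psi=\psi^{(m)}\in H^0(R_{3m}(3m)).
$$
By (\ref{decomp}) and Lemma \ref{example}, for every $x\in\pp^1$ we have
\begin{equation}\label{ann}
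\Ann\Xi(x)=(\Psi(x),\zeta_x),\qquad\deg\zeta_x=5m .
\end{equation}
So $\dim R\,\Xi(x)=15m^2$, and the annihilator of $\Xi$ defines $Z_m:=\pi_m^{-1}(Z_1)$. Moreover $\Xi$ is the image of the class in $H^1(F\smallsetminus L,\sL^2)$ given by the \v Cech cocycle
$$
\sum_{i=0}^6\xi_i(x_1^m,x_2^m)\,y_1^{-m(i+1)}y_2^{-m(7-i)}
$$
for the cover by $\{y_1\neq0\}$ and $\{y_2\neq0\}$. Therefore $\Xi$ maps to zero in $H^2(F,\sL^2)$, and it is admissible.

\begin{proposition}\label{frobenius}
If $m=p\geq5$ is prime, then $\sE_\Xi$ is a stable instanton of charge $7p^2$.
\end{proposition}

\begin{proof}
We begin with stability. A nonzero map $\sO_F(a,b)\to\sE_\Xi$ with $a+b\geq0$ cannot factor through $\sL$. So it gives a nonzero $g\in H^0(\sI_{Z_m}(i,j))$ with $i,j\geq0$ and $i+j\leq3m$. On $U$, the section $g$ is a polynomial of degree at most $3m$ in $t_1,t_2$, whose coefficients are forms of degree $i$ in $x_1,x_2$. By (\ref{ann}), it is the product of $\Psi$ and a form of degree $i-3m$. Hence $(i,j)=(3m,0)$ and $g$ is homogeneous of degree $3m$ in $t$, so $g$ is a multiple of $x_0^{3m}$. Then $\Psi$ is proportional to $(x_1t_1+x_2t_2)^{3m}$. This is false, since the coefficient of $t_2^{3m}$ in $\Psi$ is $x_1^{3m}+\alpha x_2^{3m}$. Thus $\sE_\Xi$ is stable, and in particular it has no sections.

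Next we check the hypothesis of Proposition \ref{criterion}. The scheme $Z_p=\pi_p^{-1}(Z_1)$ is defined and flat over $A$. As $p\geq5$, there is a homomorphism $A\to K:=\overline{\mathbb F}_p$. Over $K$, the map $\pi_p$ is the restriction of the finite flat morphism $\Fr$, so
$$
\sI_{Z_p}\otimes\sM_p\cong\Fr^*(\sI_{Z_1}\otimes\sL_1^{-1})\otimes\sO(-h).
$$
Theorem \ref{AH}, the projection formula and Lemma \ref{basecase} give
$$
H^2(F_K,\sI_{Z_p}\otimes\sM_p)\cong H^2(F_K,\sI_{Z_1}\otimes\sM_1)^{\oplus p^3}=0 .
$$
By semicontinuity on $\Spec A$, the same group vanishes over $\cc$. So $\rho$ is surjective. By (\ref{splitting}) and (\ref{decomp}), the sheaf $\sM_p|_{Z_p}$, seen on $\pp^1$, is the sum of $p^2$ copies of
$$
\sO(-p-1)^{\oplus6}\oplus\sO(-1)^{\oplus3}\oplus\sO(p-1)^{\oplus6}.
$$
Hence $h^1(\sM_p|_{Z_p})=6p^3=h^1(\sM_p)$, and $\rho$ is bijective.
\end{proof}

\subsection{The deformation step}
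From now on $m=p\geq5$. For $1\leq w\leq r$, let $\sT_w$ be the kernel of the surjective bundle map
$$
\Psi^2\colon V_{r-w}(2m)\longrightarrow V_{2m-2-w}(8m).
$$
Counting ranks and degrees, we find
\begin{equation}\label{chi}
\chi(\sT_w)=6m(w+2)\qquad\text{for } w\leq2m-2,
\end{equation}
and
$$
\sum_{w=1}^r\chi(\sT_w)=(2m+1)(8m-1)(4m-1)-(8m+1)(2m-1)(m-1).
$$
Together with (\ref{dims}), this gives
\begin{equation}\label{balance}
\sum_{w=1}^r\chi(\sT_w)-h^2(\sL^2)=28m^2-6m-1 .
\end{equation}
The cubic terms cancel in (\ref{balance}). The cubic term of Theorem \ref{largefamily} will come from the next lemma.

\begin{lemma}\label{excess}
For $1\leq w\leq m-1$ we have $h^1(\sT_w)\geq(m-1)(m-1-w)$.
\end{lemma}

\begin{proof}
The kernel $\sT$ of $\psi^2\colon V_7(2)\to V_1(8)$ has rank $6$ and degree $0$. The section $\eta$ gives a nonzero map $\sO_{\pp^1}(1)\to\sT$. So $\sT$ has a line summand of positive degree, and therefore also one of negative degree. Its pull-back $\sT^{(m)}$ by $(x_1:x_2)\mapsto(x_1^m:x_2^m)$ then has $h^1(\sT^{(m)})\geq m-1$.

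Multiplication by $\Psi^2$ respects (\ref{decomp}). There are $m-1-w$ pairs $(i,j)$ with $0\leq i,j<m$ and $i+j=m+w$. Each of them gives the summand $t_1^it_2^j\,(V_7)^{(m)}$ of $V_{r-w}$, and hence a direct summand $\sT^{(m)}$ of $\sT_w$.
\end{proof}

Let $N=\lceil m/9\rceil$, so that $2N-1\leq m-1$. We consider the affine space of elements
\begin{equation}\label{phi}
\varphi=\Xi+\varphi_N+\varphi_{N+1}+\dots+\varphi_r,\qquad\varphi_w\in H^0(V_{r-w}(2m)).
\end{equation}
We omit the terms with $0<w<N$ so that the equations on $\varphi_N,\dots,\varphi_{2N-1}$ become linear.

\begin{proposition}\label{deform}
This affine space contains a closed subscheme $T$ through $\Xi$ such that $\dim R\varphi(x)=15m^2$ for all $\varphi\in T$ and $x\in\pp^1$, and
$$
\dim_{\,\Xi}T\ \geq\ \sum_{w=N}^r\chi(\sT_w)+\sum_{w=N}^{2N-1}h^1(\sT_w).
$$
\end{proposition}

\begin{proof}
For $0\leq w\leq2m-2$, the complex of vector bundles on $\pp^1$
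\begin{equation}\label{four}
0\to R_w(0)\xrightarrow{\Psi}R_{3m+w}(3m)\xrightarrow{\Xi}V_{5m-2-w}(5m)\xrightarrow{\Psi}V_{2m-2-w}(8m)\to0
\end{equation}
is exact on every fibre. Indeed, it is exact at the first two terms by (\ref{ann}), the last map is surjective, and the alternating sum of the ranks is zero. So it stays exact after any base change.

\emph{Construction of $T$.} For $N-1\leq w\leq2m-2$ we define an affine scheme $T_w$, containing $\Xi$, which parametrizes sums $\varphi=\Xi+\varphi_N+\dots+\varphi_w$ and has the following property:
\begin{itemize}
\item[$(*_w)$] locally on $T_w\times\pp^1$ there is $g=\Psi+g_N+\dots+g_w$, with $g_i$ a section of $R_{3m+i}(3m)$, such that $g\varphi$ has no component in $V_j$ for $j\geq5m-2-w$.
\end{itemize}
We start from the point $T_{N-1}=\{\Xi\}$, with $g=\Psi$. Suppose that $T_{w-1}$ is given, and choose $g$ locally as in $(*_{w-1})$. The component of $g\varphi$ in $V_{5m-2-w}$ is
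$$
c=\sum_{i=N}^{w-N}g_i\varphi_{w-i}.
$$

We claim that $\Psi c$ does not depend on $g$. Let $g'$ be another choice, with component $c'$. Suppose that $u=1+u_N+\dots+u_{i-1}$, with $u_j$ a local section of $R_j(0)$, is such that $g'-ug$ has only terms of degree at least $3m+i$. For $i=N$ this holds with $u=1$. If $i<w$, the term of degree $3m+i$ of $g'-ug$ kills $\Xi$, because $(g'-ug)\varphi$ has no component in $V_{5m-2-i}$. By (\ref{four}) this term equals $u_i\Psi$ for some $u_i$, and we replace $u$ by $u+u_i$. In this way we reach $i=w$. Then $c'-c$ is the product of $\Xi$ and a section of $R_{3m+w}(3m)$, so it is killed by $\Psi$. This proves the claim.

The local sections $\Psi c$ therefore glue to a morphism
$$
\gamma_w\colon T_{w-1}\longrightarrow H^0(V_{2m-2-w}(8m)),\qquad\gamma_w(\Xi)=0 .
$$
We define $T_w\subset T_{w-1}\times H^0(V_{r-w}(2m))$ by the equation
$$
\Psi^2\varphi_w+\gamma_w=0 .
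$$
On $T_w$ we have $\Psi(\Psi\varphi_w+c)=0$. By (\ref{four}), locally $\Psi\varphi_w+c=-g_w\Xi$ for some $g_w$, and this is $(*_w)$. For $2m-2<w\leq r$ we impose no equation and put $T_w=T_{w-1}\times H^0(V_{r-w}(2m))$. Finally, $T:=T_r$.

\emph{Dimension.} At step $w$, the number of new variables minus the number of new equations is $\chi(\sT_w)$. So the local dimension at $\Xi$ grows by at least $\chi(\sT_w)$. If $w<2N$, the sum defining $c$ is empty and $T_w=T_{w-1}\times H^0(\sT_w)$. In that case the dimension grows by $\chi(\sT_w)+h^1(\sT_w)$.

\emph{Length.} Fix closed points $\varphi\in T$ and $x\in\pp^1$, and drop $x$ from the notation. For $j<3m$ the map $\Xi\colon R_j\to V_{r-j}$ is injective, so by duality $R_{r-j}\Xi=V_j$. By induction on $j$ it follows that
$$
V_{\leq j}\subset\fm^{r-j}\varphi\qquad\text{for } j<3m .
$$
With $g$ as in $(*_{2m-2})$ and $\zeta$ as in (\ref{ann}), we obtain
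$$
g\varphi\in V_{\leq3m-1}\subset\fm^{5m-1}\varphi,\qquad \zeta\varphi\in V_{\leq3m-3}\subset\fm^{5m+1}\varphi .
$$
So $\Ann\varphi$ contains elements whose forms of lowest degree are $\Psi$ and $\zeta$. Conversely, the form of lowest degree of any element of $\Ann\varphi$ kills $\Xi$. Hence the associated graded ring of $R/\Ann\varphi$ is $R/(\Psi,\zeta)$, which has length $15m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largefamily}]
Let $T'\subset T$ be the reduced subscheme of elements that map to zero in $H^2(F,\sL^2)$. It contains $\Xi$, its points are admissible, and it is cut out in $T$ by $h^2(\sL^2)$ equations. By Proposition \ref{deform}, Lemma \ref{excess}, (\ref{chi}) and (\ref{balance}),
\begin{align*}
\dim_{\,\Xi}T'&\geq 28m^2-6m-1-\sum_{w=1}^{N-1}6m(w+2)+\sum_{w=N}^{2N-1}(m-1)(m-1-w)\\
&=\frac{m^3}{18}-\frac{9m}2\Big(N-\frac m9\Big)^2+28m^2-\frac{21}2mN+6m-1+\frac{3N^2+N}2 .
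\end{align*}
Since $|N-m/9|<1$ and $N\leq m$, this is at least $m^3/18$.

Proposition \ref{serre} gives a family of bundles $\sE_\varphi$ over $T'$. They are pairwise non-isomorphic, because all elements (\ref{phi}) have the same leading term. Stability and the vanishing of $H^1(\sE_\varphi(-h))$ are open conditions, and they hold at $\Xi$ by Proposition \ref{frobenius}. So a neighbourhood of $\Xi$ in $T'$ maps injectively to $MI^s_F(7p^2)$.
\end{proof}

\section{Raising the charge}

In this section we prove the following.

\begin{theorem}\label{raising}
Let $X$ be an irreducible component of $MI^s_F(k)$ and let $k'\geq11k+2$. Then $MI^s_F(k')$ has an irreducible component $X'$ with
$$
\dim X\leq\dim X'\leq8k'-3+76\,k^{3/2}.
$$
\end{theorem}

The theorem rests on a construction for a single bundle. As in the induction step of \cite{MMP}, we deform the kernel of a surjection onto line bundles of degree one on conics, but we make no assumption on $\Ext^2(\sE,\sE)$.

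\begin{proposition}\label{smoothing}
Let $\sE$ be a stable $k$-instanton and let $j\geq10k+2$. There is a flat family $(\sF_\varepsilon)_{\varepsilon\in\af^1}$ of sheaves on $F$ such that:
\begin{enumerate}
\item[i)] $\sF_0$ is a stable torsion-free sheaf with $\sF_0^{\vee\vee}\cong\sE$;
\item[ii)] $\sF_\varepsilon$ is a stable $(k+j)$-instanton for general $\varepsilon$;
\item[iii)] $\ext^2(\sF_0,\sF_0)\leq\ext^2(\sE,\sE)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be a general hyperplane section, and let $\tau\colon S\to\pp^1$ be the conic bundle with fibre class $C=l-e_1$.

\emph{Step 1: a line subsheaf of $\sE|_S$.} By Lemma \ref{basic}, $R^1\tau_*(\sE|_S)$ is a torsion sheaf and $\tau_*(\sE|_S)\cong\sO(-q_1)\oplus\sO(-q_2)$ with $q_1,q_2\geq1$. From $\chi(\sE|_S)=2-2k$ we get $q_1+q_2\leq2k$. So $\sE|_S(2kC)$ has sections $\sigma_1,\sigma_2$ which trivialize it on a general fibre. Choose $u_1,u_2\in H^0(\sO_S(l))$ with a single common zero. The section $u_1\sigma_1+u_2\sigma_2$ does not vanish at any point of a general fibre, so the divisorial part $B$ of its zero scheme is supported on fibres. With $\sN=\sO_S(B-l-2kC)$ we obtain
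$$
0\longrightarrow\sN\longrightarrow\sE|_S\longrightarrow\sI_\Gamma\otimes\sN^{-1}\longrightarrow0,
$$
where $\sI_\Gamma\subset\sO_S$ is the ideal of a finite subscheme. The degree of $\sN$ on the fibres is $-1$. Since $B^2\leq0$ and $l\cdot B\geq0$,
$$
\deg\Gamma=2k+c_1(\sN)^2=6k+1-2\,l\cdot B+B^2\leq6k+1 .
$$
On the other hand $h-2l+C=(C-e_2)+(C-e_3)$ is effective, so
\begin{equation}\label{count}
h^0(\sN^2(h+jC))\geq h^0(\sO_S((j-4k-1)C))=j-4k>\deg\Gamma .
\end{equation}

\emph{Step 2: the family.} Let $\sK$ be the kernel of $\sE\to\sI_\Gamma\otimes\sN^{-1}$. The equation of $S$ gives inclusions $\sK\subset\sE\subset\sK(h)$. So the $\sO_S$-module $\sG=\sK(h)/\sK$ sits in
$$
0\longrightarrow\sI_\Gamma\otimes\sN^{-1}\longrightarrow\sG\longrightarrow\sN(h)\longrightarrow0,
$$
where the subsheaf is $\sE/\sK$. Put $\sP=\sN^{-1}(-jC)$. We have an exact sequence
$$
\Hom(\sP,\sG)\longrightarrow H^0(\sN^2(h+jC))\longrightarrow H^1(\sI_\Gamma(jC)).
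$$
Its last term has dimension at most $\deg\Gamma$, because $H^1(\sO_S(jC))=0$. By (\ref{count}) there is a map $\beta\colon\sP\to\sG$ whose composite $\bar\beta\colon\sP\to\sN(h)$ is nonzero. Both $\sP$ and $\sN(h)$ have degree one on the fibres, so the zeros of $\bar\beta$ lie in finitely many fibres.

Let $W\subset F$ be the complement of $\Gamma$ and of the zeros of $\bar\beta$. Choose $j$ distinct smooth fibres contained in $W$ on which $\sE$ is trivial. Let $Y$ be their union and $v\in H^0(\sO_S(jC))$ its equation. Consider the maps
$$
\iota_\varepsilon=v+\varepsilon\beta\colon\ \sI_\Gamma\otimes\sP\longrightarrow\sG,\qquad\varepsilon\in\af^1,
$$
where $v$ takes values in the subsheaf $\sI_\Gamma\otimes\sN^{-1}$. We pull back the extension $0\to\sK\to\sK(h)\to\sG\to0$ along $\iota_\varepsilon$, working on $\af^1\times F$. This gives a family
$$
0\longrightarrow\sK\longrightarrow\sF_\varepsilon\longrightarrow\sI_\Gamma\otimes\sP\longrightarrow0,
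$$
which is flat over $\af^1$ because the outer terms are constant.

\emph{Step 3: proof of} i) \emph{and} ii). The map $\iota_0$ is injective and $Y\cap\Gamma=\emptyset$, so we have
\begin{equation}\label{elem}
0\longrightarrow\sF_0\longrightarrow\sE\longrightarrow\sQ\longrightarrow0,\qquad\sQ:=\sN^{-1}|_Y .
\end{equation}
On each of the $j$ conics, $\sQ$ is $\sO_{\pp^1}(1)$. This gives i). It also shows that $c_1(\sF_0)=0$, $c_2(\sF_0)=(k+j)h_1h_2$ and $H^1(\sF_0(-h))=0$. These properties and stability pass to the general $\sF_\varepsilon$, so for ii) it remains to prove local freeness.

The sheaf $\sF_0$ is locally free at the points of the projective set $F\smallsetminus W$. By flatness the same holds for the general $\sF_\varepsilon$. On $W$ the sheaf $\sK(h)$ is locally free, and $\sG$ is a rank two bundle on $S\cap W$. For $\varepsilon\neq0$, the composite of $\iota_\varepsilon$ with $\sG\to\sN(h)$ is $\varepsilon\bar\beta$, which is invertible on $S\cap W$. So $\iota_\varepsilon$ is there the inclusion of a line subbundle. Hence $\sF_\varepsilon|_W$ is the kernel of a surjection from $\sK(h)|_W$ onto a line bundle on the divisor $S\cap W$, and it is locally free.

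\emph{Step 4: proof of} iii). Since $\sE|_Y$ is trivial, $\Ext^1(\sE,\sQ)=0$. So $\Ext^2(\sE,\sF_0)$ injects into $\Ext^2(\sE,\sE)$. From (\ref{elem}) we also get the exact sequence
$$
\Ext^2(\sE,\sF_0)\to\Ext^2(\sF_0,\sF_0)\to\Ext^3(\sQ,\sF_0)\cong\Hom(\sF_0,\sQ(-2h))^* .
$$
The sheaf $\sF_0$ is an extension of $\sN|_Y$ by $\sI_{Y|F}\otimes\sE$. On each conic these two sheaves restrict to $\sO_{\pp^1}(-1)$ and $\sO_{\pp^1}(-1)^{\oplus4}$, while $\sQ(-2h)$ is $\sO_{\pp^1}(-3)$. So the last group vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raising}]
Let $M$ be the moduli space of stable torsion-free sheaves with the Chern character of a $k'$-instanton. It contains $MI^s_F(k')$ as an open subscheme.

Theorem \ref{upper} and Proposition \ref{smoothing} hold over any algebraically closed field of characteristic zero. We apply them, with $j=k'-k$, to the bundle given by the geometric generic point of $X$, and spread out the resulting family. We obtain an irreducible variety $T$ with a dominant quasi-finite map to $X$, an open neighbourhood $\mathcal U$ of $T\times\{0\}$ in $T\times\af^1$, and a morphism $\Phi\colon\mathcal U\to M$. After shrinking $T$, they have the following properties.
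\begin{itemize}
\item The double dual of $\Phi(z,0)$ is the image of $z\in T$ in $X$.
\item $\Phi$ sends the general point of $\mathcal U$ to $MI^s_F(k')$.
\item By (\ref{tangent}), the tangent space to $M$ at $\Phi(z,0)$ has dimension at most $8k'-3+76k^{3/2}$.
\end{itemize}
Let $\overline{X'}$ be a component of $M$ containing the irreducible set $\Phi(\mathcal U)$. By the second property, $X'=\overline{X'}\cap MI^s_F(k')$ is a component of $MI^s_F(k')$. By the first, $\Phi$ has finite fibres on $T\times\{0\}$, so $\dim X'\geq\dim X$. The third gives the upper bound.
\end{proof}

\section{The components of the moduli space}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{spectrum}]
The hypothesis on $d$ forces $d\geq k\geq10^{12}$. By Bertrand's postulate there is a prime $p\geq5$ with
$$
18d\leq p^3\leq144d .
$$
Then $p^2\leq144^{2/3}\cdot10^{-4}k<k/300$, so $k\geq11\cdot7p^2+2$. By Theorem \ref{largefamily}, $MI^s_F(7p^2)$ has a component of dimension at least $d$. Theorem \ref{raising} then gives a component $X$ of $MI^s_F(k)$ with
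$$
d\leq\dim X\leq8k+76\cdot7^{3/2}p^3\leq\big(8+76\cdot7^{3/2}\cdot144\big)\,d<10^6d .
$$
For the last assertion take $d=10^{6i}k$ with $0\leq i<\lfloor\frac1{12}\log_{10}k\rfloor$. These values are allowed, and the intervals $[d,10^6d)$ are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{tangent}) and Theorem \ref{upper}, every Zariski tangent space of $MI^s_F(k)$ has dimension at most $8k-3+76k^{3/2}\leq84k^{3/2}$. For $k\geq10^{12}$ the lower bound is Theorem \ref{spectrum} with $d=10^{-6}k^{3/2}$. For $k<10^{12}$ we have $10^{-6}k^{3/2}<k\leq8k-3$, and the bound follows from the component constructed in \cite[Theorem 5.1]{MMP}.
\end{proof}

\end{document}
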